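\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Universality and level crossing in the multicritical crossovers of the one-dimensional dilute Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider the dilute Bose gas quantum critical point in one dimension, with its $U(1)$ symmetry broken to $Z_2$. We prove that the thermal states of the delta-function Bose gas with a pair source, and of the non-integrable XYZ chain in a field, have the same free-fermion scaling limit, at any strength of the repulsion and in infinite volume. The scaling fields are found explicitly. The crossover function of the order parameter correlator is obtained at all distances as a convergent series. Its first term gives the known correlation length, but a different term dominates beyond an explicit curve in the phase diagram.
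\end{abstract}
\maketitle

A gas of repulsive bosons has a quantum critical point at the chemical potential where particles first enter the ground state~\cite{fwgf}. The same point governs a spin chain at its saturation field~\cite{sss}, where its finite temperature ($T$) scaling functions have been measured~\cite{zheludev}. Anisotropy usually breaks the $U(1)$ symmetry of such a magnet. Damle and Sachdev (DS)~\cite{ds} showed that, in one dimension, a perturbation which leaves a $Z_2$ symmetry makes the point multicritical. They gave closed forms for the crossover functions of the correlation length and amplitude of the order parameter. Their computation was done in the free-fermion XY chain, at asymptotically large distance, and in one quadrant of the phase diagram. It was carried over to interacting systems by power counting, and to the other quadrants by requiring the correlation length to be analytic.

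Here we replace both steps by proofs, and each turns out to need a correction. First, we prove convergence to the free-fermion scaling limit for two interacting models, with no restriction to weak coupling. One is the field theory from which DS started. The chemical potential must be shifted by a term quadratic in the anisotropy. Second, we compute the crossover function at all distances, throughout the phase diagram. The correlation length is not analytic, and the formula of DS fails beyond a curve which we determine.

Earlier rigorous work on non-integrable models near this critical point treats the ground state with the $U(1)$ symmetry intact: the fermion propagator at weak coupling~\cite{bm}, and the energy of the dilute gas~\cite{ars}. Strongly repulsive lattice bosons with pairing have been mapped to the Kitaev chain by projecting onto hard cores~\cite{kitaev}. For the XY chain itself, the thermal asymptotics are known in terms of the nearest singularities of a Toeplitz symbol~\cite{barouch,giz}, and its thermal disorder lines have been mapped out~\cite{tc}. The mechanism of our level crossing is implicit in these lattice results. We know of no earlier proof that an interacting model with broken $U(1)$ symmetry has the multicritical scaling limit of DS.

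The first model is the gas
\begin{equation}
H_B=\int dz\left[\frac{1}{2m}\partial\Psi_B^\dagger\partial\Psi_B-\mu\Psi_B^\dagger\Psi_B+\frac u2\Psi_B^{\dagger2}\Psi_B^2+\lambda_2(\Psi_B^2+\Psi_B^{\dagger2})\right],
\end{equation}
with $u>0$, $\lambda_2$ real, and Neumann boundary conditions. The second is the open chain
\begin{equation}
H_S=-\sum_j\left\{J\left[(1+\gamma)\sigma^x_j\sigma^x_{j+1}+(1-\gamma)\sigma^y_j\sigma^y_{j+1}\right]+J_z\sigma^z_j\sigma^z_{j+1}+\Delta\sigma^z_j\right\},
\end{equation}
with $J>0$, $J_z<J$ and lattice spacing $a$. DS used the case $J_z=0$; for generic couplings the chain has no nontrivial local conserved quantities~\cite{shiraishi}. We choose the fields on the two end spins so that (\ref{echain}) below is exact. The infinite chain does not depend on this choice~\cite{araki}. The order parameter $\Psi_X$ is $\Psi_B+\Psi_B^\dagger$ for the gas and $a^{-1/2}\sigma^x$ for the chain.

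The thermal length and the scaling variables are
\begin{equation}
\ell=(2mT)^{-1/2},\qquad x=\tilde\mu/T,\qquad y=(2m/T)^{1/2}\tilde\lambda_2 .
\end{equation}
For the gas we take
\begin{equation}
\tilde\lambda_2=-\frac{4\lambda_2}{mu},\qquad \tilde\mu=\mu+\frac{8\lambda_2^2}{mu^2},
\label{fieldsB}
\end{equation}
and for the chain $m=1/(4Ja^2)$ and
\begin{equation}
\tilde\lambda_2=\frac{4J^2a\gamma}{J-J_z},\qquad \tilde\mu=2\Delta+4(J-J_z)+\frac{2J^2J_z\gamma^2}{(J-J_z)^2}.
\label{fieldsS}
\end{equation}
The quadratic terms in $\tilde\mu$ are of order $T$, so they change $x$ by an amount of order one. They are absent in Ref.~\cite{ds}, and vanish in the XY chain. (A shift of the critical field of this kind is also found in fermionic mean-field theory~\cite{dmitriev}.)

From now on lengths are in units of $\ell$, the system has length $L$, and $\Psi=\ell^{1/2}\Psi_B$. A vector in Fock space is a function $\psi(X)$ of finite configurations $X$, with $(\Psi(z)\psi)(X)=\psi(X\cup z)$. Let $S_X(z)$ be $-1$ raised to the number of points of $X$ strictly to the left of $z$. The Jordan--Wigner field is $(c(z)\psi)(X)=S_X(z)\psi(X\cup z)$~\cite{girardeau}. Smeared with a real function $f$, it gives the canonical fermions
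\begin{equation}
(c(f)\psi)(X)=\int dw\,f(w)S_X(w)\psi(X\cup w),\quad
(c^\dagger(f)\psi)(X)=\sum_{w\in X}f(w)S_X(w)\psi(X\setminus w).
\label{jw}
\end{equation}
We embed the chain in the same space by regarding an up spin as a particle spread uniformly over its lattice cell. For $z$ in cell $j$, $\Psi(z)$ and $c(z)$ then act as $(\ell/a)^{1/2}$ times $\sigma_j^-$ and the lattice fermion $c_j$.

Our first result is the following. {\em Fix $m$ and $u$, or fix $J$ and $J_z$. Let $T\to0$ with $x$ and $y$ tending to any finite limits, and let $L\to\infty$ at any rate. Average the Gibbs state over translations. Then its reduced density matrix on any fixed interval converges in trace norm to that of the Gaussian state, at unit temperature, of
\begin{equation}
{\cal H}_F=\int dz\left[\partial c^\dagger\partial c-x\,c^\dagger c+\frac y2\left(\partial c^\dagger\,c^\dagger+c\,\partial c\right)\right].
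\label{hf}
\end{equation}
Moreover
\begin{equation}
\ell\,\langle\Psi_X(r)\Psi_X(0)\rangle\to\Phi(r;x,y),\qquad r>0,
\label{scaling}
\end{equation}
when the two fields are smeared with test functions of disjoint support. The function $\Phi$ is the same for both models, and is given by (\ref{minor}) below.} Since the rate is arbitrary, the thermodynamic limit may be taken first.

The proof starts by writing each Hamiltonian, up to a constant, as
\begin{equation}
H/T={\cal H}={\cal E}-\nu N,
\end{equation}
where $N$ is the particle number and ${\cal E}$ is a sum of non-negative local terms with a common null vector. For the gas, $\nu=\mu/T$ and
\begin{equation}
{\cal E}=\int dz\left[\partial\Psi^\dagger\partial\Psi+\delta^{-1}(\Psi^{\dagger2}-\lambda)(\Psi^2-\lambda)\right],\qquad
\delta=\frac{1}{mu\ell},\quad\lambda=-\frac{2\lambda_2\ell}{u}.
\label{egas}
\end{equation}
This is understood as a quadratic form on vectors with finite $N$, kinetic energy and contact energy. The coherent states with $\Psi=\pm\sqrt\lambda$ are null vectors, as for a single driven Kerr mode~\cite{puri}.

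For the chain we use the factorizing field~\cite{factor}, $\Delta_0=-2[(J-J_z)^2-J^2\gamma^2]^{1/2}$. Share this field equally between the bonds. Each bond term then has the eigenvalue $J_z-2J$ on both $|\!\uparrow\downarrow\rangle+|\!\downarrow\uparrow\rangle$ and $|\!\downarrow\downarrow\rangle+t|\!\uparrow\uparrow\rangle$, where $2t/(1+t^2)=J\gamma/(J-J_z)$ and $|t|<1$. The orthogonal states of the same parities lie higher by $4J$ and $4(J-J_z)$. Define
\begin{equation}
\eta_j=\frac{c_{j+1}-c_j+t(c_j^\dagger+c_{j+1}^\dagger)}{(1+t^2)^{1/2}},\qquad
\zeta_j=\frac{c_j+c_{j+1}+t(c_j^\dagger-c_{j+1}^\dagger)}{[2(1+t^2)]^{1/2}} .
\end{equation}
On each bond, $\eta_j/\sqrt2$ and $\zeta_j$ are independent canonical fermions. Their vacuum is the even ground state, and $\zeta_j^\dagger$ creates the odd one. Therefore $\nu=2(\Delta-\Delta_0)/T$ and
\begin{equation}
{\cal E}=\delta^{-2}\sum_j\left[\eta_j^\dagger\eta_j-\frac{J_z}{J}Q_j^\dagger Q_j\right],\qquad Q_j=\zeta_j\eta_j,\quad\delta=\frac a\ell,\quad\lambda=\frac t\delta .
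\label{echain}
\end{equation}
Since $0\le Q_j^\dagger Q_j\le\eta_j^\dagger\eta_j$ and $J_z<J$, each bracket lies between two positive multiples of $\eta_j^\dagger\eta_j$. We locate bond $j$ at the common end point of its two cells.

In both models $\delta\propto T^{1/2}$, and the definitions (\ref{fieldsB}) and (\ref{fieldsS}) amount to
\begin{equation}
x=\nu+4\lambda^2,\qquad y=4\lambda .
\label{xy}
\end{equation}
For the chain this holds up to $O(\delta^2)$, and we may use (\ref{xy}) as the definition.

All that we need from the models is contained in three estimates. Let $N_I$ and ${\cal E}_I$ be the parts of $N$ and ${\cal E}$ in an interval $I$, and let $\|\psi\|_I^2=\langle\psi|1+N_I+{\cal E}_I|\psi\rangle$. The constants $C$ do not depend on $\delta$, $L$ or position.

({\em i\/}) Let $\Lambda$ be an interval of length $h$, with $\delta\le h\le1$, and let $n_\Lambda$ be the occupation of the fermion orbital which is constant on $\Lambda$. Then
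\begin{equation}
N_\Lambda-n_\Lambda\le Ch({\cal E}_\Lambda+h).
\end{equation}

({\em ii\/}) $\ln{\rm Tr}\,e^{-{\cal E}/2-N}\le CL$.

({\em iii\/}) Let $b$ be $c(f)$ or $c^\dagger(f)$, with $f$ smooth and supported inside $I$. Then $b$ preserves the form domain, $\|b\psi\|_I\le C\|\psi\|_I$, and
\begin{equation}
\left|[{\cal H},b](\phi,\psi)-\langle\phi,({\cal L}b)\psi\rangle\right|\le C\delta^{1/2}\|\phi\|_I\|\psi\|_I .
\label{eom}
\end{equation}
Here $[{\cal H},b](\phi,\psi)={\cal H}(\phi,b\psi)-{\cal H}(b^\dagger\phi,\psi)$, and ${\cal L}$ is the commutator with ${\cal H}_F$:
\begin{equation}
{\cal L}c(f)=c(f''+xf)-y\,c^\dagger(f').
\label{L}
\end{equation}
For the chain, $c(f)$ in ({\em iii\/}) means $\sum_jf_jc_j$, with $f_j$ the integral of $\delta^{-1/2}f$ over cell $j$. This differs from (\ref{jw}) by $O(\delta)$ in norm. It is enough to prove (\ref{eom}) for $b=c(f)$, as the other case is its adjoint.

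We first verify the estimates for the gas. For ({\em i\/}), decompose according to the number $n$ of particles in $\Lambda$. The case $n=0$ is trivial, and $n=1$ is the Poincar\'e inequality. For $n\ge2$, let $z,z'$ be two of the coordinates in $\Lambda$, and integrate
\[
|\psi(z,z')|^2\le2|\psi(z',z')|^2+2h\int_\Lambda dw\,|\partial_w\psi(w,z')|^2 .
\]
By the symmetry of $\psi$ this gives $n\|\psi\|^2\le2h\int_\Lambda dz\,(\|\Psi^2\psi\|^2+\|\partial\Psi\psi\|^2)$. Sum over $n$, and then use $\|\Psi^2\psi\|^2\le2\|(\Psi^2-\lambda)\psi\|^2+2\lambda^2\|\psi\|^2$, to obtain ({\em i\/}). Estimate ({\em ii\/}) follows by dropping the interaction, which leaves an ideal Bose gas at negative chemical potential.

For ({\em iii\/}), define $(D(z)\psi)(X)=S_X(z)\,\partial_z\psi(X\cup z)$, so that the kinetic form is $\int dz\,\langle D\phi,D\psi\rangle$. Adding a point $z$ to $X$ multiplies $S_X(w)$ by ${\rm sgn}(z-w)$. Using this in (\ref{jw}) gives
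\begin{equation}
\{D(z),c^\dagger(f)\}=f'(z),\qquad\{D(z),c(f)\}=2f(z)\Psi^2(z),\qquad[\Psi^2(z),b]=0 .
\label{acomm}
\end{equation}
The second identity comes from the jump of ${\rm sgn}(z-w)$ under the integral. The third holds because two coincident points leave $S_X$ unchanged, and their two terms in $c^\dagger(f)\psi$ cancel. The identities are checked on functions that are smooth in each ordered sector, and extend by continuity. They show that $b$ preserves the form domain and that $\|b\psi\|_I\le C\|\psi\|_I$.

The third identity also shows that the interaction in (\ref{egas}), with its large coefficient, commutes exactly with $b$. Hence
\begin{equation}
[{\cal E},c(f)](\phi,\psi)=\int dz\left[2f\langle D\phi,\Psi^2\psi\rangle-f'\langle\phi,D\psi\rangle\right].
\label{comm}
\end{equation}
An integration by parts, which picks up the jumps of $S_X(z)$, gives
\begin{equation}
\int dz\,f\langle\phi,D\psi\rangle=-\langle\phi,c(f')\psi\rangle+2\int dz\,f\langle c(z)\phi,\Psi^2\psi\rangle .
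\label{parts}
\end{equation}
Now $\int_Idz\,\|(\Psi^2-\lambda)\psi\|^2\le\delta\|\psi\|_I^2$. By the Schwarz inequality we may thus replace $\Psi^2$ by $\lambda$ in (\ref{comm}) and (\ref{parts}), within the error allowed in (\ref{eom}). Then (\ref{parts}) replaces the smeared $D$ by $\eta(f)=-c(f')+2\lambda c^\dagger(f)$, and (\ref{comm}) becomes
\begin{equation}
2\lambda\,\eta(f)^\dagger-\eta(f')=c(f''+4\lambda^2f)-4\lambda\,c^\dagger(f').
\label{free}
\end{equation}
Adding $[-\nu N,c(f)]=\nu c(f)$ gives (\ref{L}), with the variables (\ref{xy}).

We turn to the chain. For $i<j$,
\[
c_j-c_i=\sum_{l=i}^{j-1}\left[(1+t^2)^{1/2}\eta_l-t(c_l^\dagger+c_{l+1}^\dagger)\right].
\]
If both cells meet $\Lambda$, there are at most $2h/\delta$ terms, and the sum of the creation operators has norm at most $C(h/\delta)^{1/2}$. So $\|(c_j-c_i)\psi\|^2\le Ch\delta\,\langle\psi|{\cal E}_\Lambda+1|\psi\rangle$. Estimate ({\em i\/}) follows from the identity
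\[
\langle\psi|N_\Lambda-n_\Lambda|\psi\rangle=\frac1{2h}\int_\Lambda dz\int_\Lambda dz'\,\|(c(z)-c(z'))\psi\|^2 .
\]
Next, $\{\eta_i,\eta_j\}=0$, and the matrix $\{\eta_i,\eta_j^\dagger\}$ has $2$ on the diagonal and $-(1-t^2)/(1+t^2)$ next to it. Thus $\delta^{-2}\sum_j\eta_j^\dagger\eta_j$ describes free fermions with one zero mode and other energies at least $C^{-1}(l/L)^2$, $l=1,2,\ldots$. This proves ({\em ii\/}).

For ({\em iii\/}), note that $\{\eta_j,b\}=O(\delta^{3/2})$ and $\{\zeta_j,b\}=O(\delta^{1/2})$, and that both vanish except on $O(1/\delta)$ bonds. This gives $\|b\psi\|_I\le C\|\psi\|_I$. The commutator of the quadratic part of (\ref{echain}) with $c(f)$ is
\[
\delta^{-2}(1+t^2)^{-1/2}\sum_j\left[t(f_j+f_{j+1})\eta_j^\dagger-(f_{j+1}-f_j)\eta_j\right],
\]
which equals (\ref{free}) up to $O(\delta)$ in norm. The quartic part contributes $-J_z/J$ times
\begin{equation}
\delta^{-2}\sum_j\left(\langle Q_j\phi,[Q_j,b]\psi\rangle-\langle[Q_j,b^\dagger]\phi,Q_j\psi\rangle\right),
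\label{quartic}
\end{equation}
where $[Q_j,b]=\zeta_j\{\eta_j,b\}-\{\zeta_j,b\}\eta_j$. Summing over the contributing bonds, we have $\sum\|\eta_j\psi\|^2\le C\delta^2\|\psi\|_I^2$ and $\sum\|\zeta_j\psi\|^2\le C\|\psi\|_I^2$. Hence $\sum\|Q_j\phi\|^2\le C\delta^2\|\phi\|_I^2$ and $\sum\|[Q_j,b]\psi\|^2\le C\delta^3\|\psi\|_I^2$. So (\ref{quartic}) is at most $C\delta^{1/2}\|\phi\|_I\|\psi\|_I$, and ({\em iii\/}) is proved.

The rest of the argument is common to the two models. Tile the system with intervals of a small fixed length. Since $n_\Lambda\le1$, ({\em i\/}) gives $(|\nu|+1)N\le{\cal E}/4+CL$. Therefore ${\cal H}-{\cal E}/4\ge{\cal E}/2+N-CL$. A null vector of ${\cal E}$ has $\langle N\rangle\le CL$, so $\ln{\rm Tr}\,e^{-{\cal H}}\ge-CL$. The Peierls--Bogoliubov inequality and ({\em ii\/}) then give
\begin{equation}
\tfrac14\langle{\cal E}\rangle\le\ln{\rm Tr}\,e^{-{\cal H}+{\cal E}/4}-\ln{\rm Tr}\,e^{-{\cal H}}\le CL .
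\end{equation}
Thus $\langle N_I+{\cal E}_I\rangle\le C$ in the translation-averaged state.

Now tile $I$ with intervals of length $h$, and set $M_h=N_I-\sum_\Lambda n_\Lambda$. This operator has non-negative integer eigenvalues and a finite-dimensional kernel in the Fock space of $I$. By ({\em i\/}), $\langle M_h\rangle\le Ch$ once $\delta\le h$. The reduced density matrices therefore concentrate on finite-dimensional subspaces, and so are precompact in trace norm. Along a subsequence they converge, for every $I$, to the restrictions of a state $\omega$. This state is even under fermion parity.

We identify $\omega$ through the energy--entropy balance inequality; the device of passing it to a limit has been used in other problems (see, for example, Ref.~\cite{drago}). Let $\psi_n$ be the eigenvectors of ${\cal H}$, with Gibbs weights $p_n$. For a polynomial $B$ in the operators of ({\em iii\/}), Jensen's inequality gives
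\begin{equation}
\sum_np_n[{\cal H},B](B\psi_n,\psi_n)=\sum_{n,n'}p_n|B_{n'n}|^2\ln\frac{p_n}{p_{n'}}\ge\langle B^\dagger B\rangle\ln\frac{\langle B^\dagger B\rangle}{\langle BB^\dagger\rangle}.
\end{equation}
The commutator form obeys the product rule. So, by ({\em iii\/}), the left side equals $\langle B^\dagger{\cal L}B\rangle$ up to $C\delta^{1/2}\langle1+N_I+{\cal E}_I\rangle$. The right side is jointly convex and lower semicontinuous in its two arguments. We may therefore average over translations and take the limit:
\begin{equation}
\omega(B^\dagger{\cal L}B)\ge\omega(B^\dagger B)\ln\frac{\omega(B^\dagger B)}{\omega(BB^\dagger)} .
\label{eeb}
\end{equation}
By continuity (\ref{eeb}) extends to polynomials with Schwartz test functions. These form a dense algebra invariant under the free evolution $e^{i\tau{\cal L}}$, and hence a core for its generator.

The Roepstorff--Araki--Sewell theorem~\cite{br} states that a state obeying (\ref{eeb}) on the domain of the generator satisfies the Kubo--Martin--Schwinger condition at unit temperature. For $b$ linear and $B$ odd in the fermions, that condition gives
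\begin{equation}
\omega(bB)=\omega\left(\{(1+e^{\cal L})^{-1}b,B\}\right).
\label{wick}
\end{equation}
This recursion is Wick's theorem for ${\cal H}_F$, and it determines $\omega$. The fermion operators act irreducibly on the Fock space of $I$, so all subsequences have the same limit, and the convergence in trace norm is proved.

The product of two smeared Bose fields changes $N_I$ by at most two and is bounded by $C(N_I+1)$. Also $(N_I-|I|/h)_+\le M_h$, so $N_I$ is uniformly integrable. The expectation of the product therefore converges as well. This proves (\ref{scaling}), with $\Phi$ the correlator in the state $\omega$.

We next compute $\Phi$. Define
\begin{equation}
p(s)=-s^2+ys-x,\qquad\epsilon^2=p(s)p(-s),\qquad\Theta(s)=\frac{\tanh(\epsilon/2)}{\epsilon},\qquad\Sigma(s)=p(s)\Theta(s).
\end{equation}
The fields $\alpha=c^\dagger+c$ and $\beta=c^\dagger-c$ obey ${\cal L}\beta(f)=\alpha(p(\partial)f)$ and ${\cal L}\alpha(f)=\beta(p(-\partial)f)$. By (\ref{wick}), their only nonzero normal-ordered contraction is
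\begin{equation}
\omega(:\!\alpha(z)\beta(0)\!:)=k(z)=\int\frac{dq}{2\pi}e^{iqz}\left[\Sigma(iq)-1\right].
\end{equation}
The function $\Sigma-1+y/(1+s)$ is $O(q^{-2})$ at $s=iq$. So $k$ is bounded, with a jump at $z=0$, where we take the mean value.

Following Lenard~\cite{lenard}, we write the Jordan--Wigner string in normal order. For $r>0$ this gives
\[
(\Psi+\Psi^\dagger)(0)\,(\Psi+\Psi^\dagger)(r)=\;:\!\beta(0)\exp\left(\int_0^rdz\,\alpha\beta\right)\alpha(r)\!:\,.
\]
Wick's theorem then yields
\begin{equation}
\Phi(r)=-\sum_{n=0}^\infty\frac1{n!}\int_{[0,r]^n}dz_1\cdots dz_n\,\det\left[k(z_i-z_j')\right]_{i,j=0}^n ,
\label{minor}
\end{equation}
where $z_0=r$, $z_0'=0$, and $z_i'=z_i$ for $i\ge1$. The series converges absolutely by Hadamard's inequality. The convergence is locally uniform for complex $x,y$ near real values, so $\Phi(r)$ is real analytic in $(x,y)$ at each fixed $r$.

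To exhibit the dependence on $r$ we need the zeros of $\Sigma$. Two of them are the roots of $p$,
\[
s_\pm=y/2\pm(y^2/4-x)^{1/2}.
\]
The others solve $\epsilon^2=-4\pi^2n^2$ with $n\ge1$. Those in the right half plane are
\begin{equation}
\kappa_n^\pm=\tfrac12\left[(y^2-2x+2R_n)^{1/2}\pm(y^2-2x-2R_n)^{1/2}\right],\qquad R_n=(x^2+4\pi^2n^2)^{1/2}.
\label{kappa}
\end{equation}
We also need the Wiener--Hopf factorization $\Theta(s)=\varphi(s)\varphi(-s)$, where
\begin{equation}
\ln\varphi(s)=\frac s\pi\int_0^\infty dq\,\frac{\ln\Theta(iq)}{s^2+q^2}\qquad({\rm Re}\,s>0).
\end{equation}
The factorization continues $\varphi$ to the left half plane. Since $(1+q^2)\Theta(iq)$ is positive and smooth in $1/q$ at infinity, $\chi(s)=(1+s)\varphi(s)$ is smooth on the compactified imaginary axis, with $\chi(\infty)=1$. Set $W(s)=\varphi(s)/\varphi(-s)$. Its poles in the right half plane are the $\kappa_n^\pm$.

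Our second result is that, {\em for all real $x,y$ and all $r>0$,}
\begin{equation}
\Phi(r)={\cal A}\,e^{-F_0r}\sum_{n=0}^\infty\frac{(-1)^n}{n!^2}\oint\prod_{i=1}^n\left[\frac{dv_i\,dv_i'}{(2\pi i)^2}\frac{p(-v_i')}{p(v_i)}W(v_i)W(v_i')e^{-(v_i+v_i')r}\right]\left(\det\frac1{v_i+v_j'}\right)^2,
\label{series}
\end{equation}
{\em with}
\begin{gather}
F_0=-\frac y2-\int_0^\infty\frac{dq}\pi\ln\left[q^2\Theta(iq)\right],\qquad
{\cal A}=\frac{2\varphi(1)^2e^{\Gamma}}{\varphi(s_+)\varphi(s_-)},\label{FA}\\
\Gamma=\int_0^\infty z\,dz\left(\int\frac{dq}{2\pi}e^{iqz}\ln\left[(1+q^2)\Theta(iq)\right]\right)^2 .\nonumber
\end{gather}
The $v'$ contours encircle all the $\kappa_n^\pm$ counterclockwise, and the $v$ contours encircle $s_\pm$ in addition. They are drawn tightly enough to exclude the poles at $v+v'=0$; this is possible because $\epsilon$ vanishes at $s_\pm$ but not at $-\kappa_n^\pm$. They go to infinity along $\arg v=\pm3\pi/8$, where $W$ is bounded. Hadamard's inequality again gives absolute convergence. The series is the multicritical counterpart of the known thermal expansions of the Ising field theory~\cite{ising}.

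To prove (\ref{series}) we use the Geronimo--Case--Borodin--Okounkov formula~\cite{bo}. Let $U=U_+U_-$ be smooth and nonzero on the unit circle, with $U_+$ analytic and zero-free inside it and $U_-$ outside it (including infinity). Then, with subscripts denoting Fourier coefficients,
\begin{equation}
\det[U_{i-j}]_{i,j=1}^n=[U_+(0)U_-(\infty)]^n\,E\,\det(1-{\sf B}{\sf C}).
\label{bo}
\end{equation}
Here $\ln E=\sum_{l\ge1}l(\ln U_+)_l(\ln U_-)_{-l}$, and, for $i,j\ge0$,
\[
{\sf B}_{ij}=(U_-/U_+)_{n+i+j+1},\qquad {\sf C}_{ij}=(U_+/U_-)_{-n-i-j-1}.
\]

Suppose first that $x,y>0$, so that ${\rm Re}\,s_\pm>0$. Put $h=r/n$, and map the right half plane onto the unit disc by $w=(1-hs/2)/(1+hs/2)$. We take $U=-\Sigma/w$, whose factors are
\[
U_+=(1+hs/2)\varphi(s),\qquad U_-=\frac{(s-s_+)(s-s_-)\varphi(-s)}{1-hs/2}.
\]
The Fourier coefficients of $\Sigma$ in $w$ are $\delta_{j0}+hk(jh)+o(h)$, uniformly for $|j|\le n$. This is explicit for the term $-y/(1+s)$, and follows by dominated convergence for the rest. Move the last row of the matrix $[U_{i-j}]$ to the top and expand in principal minors. The result is $h$ times a series of Riemann sums for (\ref{minor}). So the left side of (\ref{bo}), divided by $h$, tends to $\Phi(r)$.

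The three factors on the right side also have limits. The first is the $n$th power of
\[
[(2/h)\varphi(2/h)]^2(1+hs_+/2)(1+hs_-/2)=1-hF_0+o(h),
\]
and tends to $e^{-F_0r}$.

For the second, $\ln E$ is bilinear in $\ln U_\pm$ and invariant under conformal maps. Write $\varphi=\chi/(1+s)$. The pairing of $\ln\chi(s)$ with $\ln\chi(-s)$ is $\Gamma$. The pairing of any function with the logarithm of a rational factor is the sum of its values at the poles minus the sum of its values at the zeros. With $U_+$ written as a function of $s$, this gives
\[
E=\frac{U_+(2/h)\,U_+(1)}{U_+(s_+)\,U_+(s_-)}\,\frac{\chi(1)}{\chi(2/h)}\,e^\Gamma=h{\cal A}+o(h).
\]

For the third, put $w=e^{-i\theta}$. Then
\[
\frac{U_-}{U_+}=-\frac1W\left[\frac4{h^2}\sin^2\frac\theta2+\frac{iy}h\sin\theta-x\cos^2\frac\theta2\right].
\]
Since $W$ is smooth on the compactified axis, the fourth derivatives of this function and of its reciprocal with respect to $\theta/h$ are bounded by $C(1+|\theta|/h)^{-2}$. After four integrations by parts, their $j$th coefficients divided by $h$ are bounded by $C|jh|^{-4}$, and converge when $|j|h\to z>0$. Deforming the contours to the right, the limits are
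\[
\oint\frac{dv'}{2\pi i}\,p(-v')W(v')e^{-v'z}\qquad\text{and}\qquad\oint\frac{dv}{2\pi i}\,\frac{W(v)}{p(v)}e^{-vz}.
\]
So ${\sf B}$ and ${\sf C}$ converge in Hilbert--Schmidt norm to the Hankel operators on $L^2(0,\infty)$ with these kernels, evaluated at $z=r+z_1+z_2$. Expanding the Fredholm determinant and integrating the exponentials gives the sum in (\ref{series}).

This proves (\ref{series}) for $x,y>0$. Its right side is real analytic for all $(x,y)$. Indeed, the contours can locally be held fixed, and ${\cal A}$ is symmetric in $s_\pm$. Also $\varphi(s_\pm)$ is finite and nonzero, because $\varphi(s_\pm)\varphi(-s_\pm)=\Theta(s_\pm)=1/2$. The left side is analytic too, so (\ref{series}) holds everywhere.

We can now find the decay rate $F=\ell/\xi$ of $\Phi$. Separating $\ln\tanh(\epsilon/2)$ from $\ln(q^2/\epsilon)$ in (\ref{FA}) gives
\begin{equation}
F_0=\int_0^\infty\frac{dq}\pi\ln\coth\frac{[(q^2-x)^2+y^2q^2]^{1/2}}2+\sum_\pm\max(0,-{\rm Re}\,s_\pm).
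\end{equation}
This is precisely Eq.~(13) of DS, and ${\cal A}$ is the amplitude which they call $2G$. Their analytic continuation thus follows the $n=0$ term of (\ref{series}). It remains to decide when this term is the largest.

Push the contours far to the right. Up to an error smaller than any prescribed exponential, (\ref{series}) becomes a finite sum of residues. The squared determinant prevents a pole from being used by more of the $v_i$, or of the $v_i'$, than its multiplicity. Each pair $(v,v')$ adds ${\rm Re}(v+v')$ to the decay rate.

Consider ${\rm Re}\,\kappa_n^-$ in (\ref{kappa}) as a function of $R_n\ge|x|$. It is strictly increasing, and at $R_n=|x|$ it equals the smaller of $|{\rm Re}\,s_\pm|$. Therefore $\kappa_1^-$ has the least real part among the $\kappa_n^\pm$, and the root of $p$ nearer the imaginary axis cannot lower the rate. The farther root has the sign of $y$. So the rate can be lowered only by a pair with $v=s_-$, for $y<0$ and $s_-$ real, and this happens exactly when $s_-+{\rm Re}\,\kappa_1^-<0$.

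For $y^2<2(x+R_1)$, squaring turns this condition into
\[
y^2+2|y|(y^2-4x)^{1/2}>2(x+R_1).
\]
For larger $y^2$ both forms of the condition hold, since then $(\kappa_1^-)^2\le R_1<s_-^2$. The left side increases with $y^2$, and solving for equality gives the threshold
\begin{equation}
y_c(x)^2=\tfrac23\left[3x+4(x^2+\pi^2)^{1/2}-(x^2+4\pi^2)^{1/2}\right].
\label{yc}
\end{equation}
We conclude that $\Phi(r)\sim{\cal A}e^{-F_0r}$ for $y>-y_c$. For $y<-y_c$ the leading behavior is instead
\begin{equation}
\Phi(r)\simeq-{\cal A}\,\frac{W(s_-)}{p'(s_-)}\,e^{-(F_0+s_-)r}\sum\mathop{\rm Res}_{v}\frac{p(-v)W(v)e^{-vr}}{(v+s_-)^2},
\label{newamp}
\end{equation}
where the sum is over $v=\kappa_1^-$, together with its complex conjugate if that is distinct. The coefficient does not vanish, because $W(s_-)=1/[2\varphi(-s_-)^2]$ and $p(\kappa_1^-)p(-\kappa_1^-)=-4\pi^2$. The crossover function of the correlation length is therefore
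\begin{equation}
F(x,y)=\begin{cases}F_0, & y\ge-y_c(x),\\ F_0+s_-+{\rm Re}\,\kappa_1^-, & y<-y_c(x).\end{cases}
\label{F}
\end{equation}
Analyticity holds at each fixed $r$, but it does not survive $r\to\infty$. For $y<0$ and $y_c^2<y^2<2(x+R_1)$, the correlator also oscillates, with wavevector $\frac12(2x+2R_1-y^2)^{1/2}$.

Some limits show the size of the correction and provide checks. The crossing occurs at $y_c=(4\pi/3)^{1/2}$ for $x=0$, and at $y_c\simeq\pi^2|x|^{-3/2}$ for $x\to-\infty$. It therefore affects most of the quadrant $x,y<0$. As $y\to-\infty$, the DS expression grows like $|y|$, whereas (\ref{F}) tends to zero:
\begin{equation}
|y|F(x,y)\to f_I(-x)+(x^2+4\pi^2)^{1/2}.
\end{equation}
Here $f_I(x)=\lim_{y\to+\infty}yF(x,y)$ is the Ising crossover function. At $x=0$ the right side is $2\pi\times9/8$. This is the value expected from conformal invariance, since on this Ising line $\Psi_X$ is the time derivative of the order parameter and has dimension $9/8$.

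For $x,y>0$, the ground state corresponds to $\Theta=1/\epsilon$, and (\ref{FA}) then gives ${\cal A}=(2y\sqrt x)^{1/2}$. On the parabola $x=y^2/4$ this equals $4\lambda$, the exact value of $\langle\Psi+\Psi^\dagger\rangle^2$ in the coherent ground states of (\ref{egas}). This parabola is the line $\mu=0$ of the Bose gas, which thus lies inside the ordered phase and not on its boundary.

We close with the limits of what has been proved. The scaling limit (\ref{scaling}) is taken at fixed $r$, before $r\to\infty$, and we have not shown that the two limits commute in the interacting models. Only equal-time correlations have been treated. The argument applies to any Hamiltonian which obeys ({\em i\/})--({\em iii\/}), but in verifying these we used the line of exact ground states, which a general short-range anisotropy need not have.

\end{document}
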